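# Regression under an arbitrary design: optimal local rates and the threshold for design adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation of an $s$-Hölder regression function on $\mathbb R^d$ with no assumption on the design distribution. We construct a prior that is least favourable, up to constants, at all points at once. This determines the minimax $L^p$ risk under covariate shift for every source–target pair and every $s$. We then show that the optimal local rate can be attained uniformly in space, without knowing the design, if and only if $s\le 1$ or $s\ge (d-1)/2$. So design adaptation is always possible in dimension at most three. For $1<s<(d-1)/2$, not knowing the design costs a power of the sample size, even among designs with smooth densities.

## 1. Introduction

### Setting

We observe
$$Y_i=f(X_i)+\xi_i,\qquad i=1,\dots,n,\quad n\ge5 .$$
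The $\xi_i$ are i.i.d. standard normal and independent of the $X_i$. The $X_i\in\mathbb R^d$ are independent, and the *design* $\mu$ is the average of their laws. This covers i.i.d. sampling, fixed designs, and pooled source and target samples. We write $\mu_n$ for the empirical measure and $\|\cdot\|_\mu$ for the $L^2(\mu)$ norm.

Let $|\cdot|$ be the maximum norm on $\mathbb R^d$, with closed balls $B(x,r)$. For $s>0$ put $m=\lceil s\rceil-1$, $\gamma=s-m$, and
$$[f]_s=\max_{|\alpha|=m}\sup_{x\ne y}\frac{|\partial^\alpha f(x)-\partial^\alpha f(y)|}{|x-y|^\gamma},\qquad \|f\|_s=\max\Big([f]_s,\ \max_{|\alpha|\le m}\|\partial^\alpha f\|_\infty\Big).$$
Let $C^s$ be the corresponding space and $\mathcal F_s$ its unit ball. Other known values of the radius and noise level change only constants. The modulus of continuity is
$$\omega_\mu(x,\varepsilon)=\sup\{f(x): f\in\mathcal F_s,\ \|f\|_\mu\le\varepsilon\}.$$

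Constants $c,C$, and those implicit in $\asymp$, depend only on $d$, $s$, and the parameters $p,b,q$ where these appear. **They never depend on the design, the target distribution, $x$, $\varepsilon$ or $n$.**

### Previous results

Gaïffas [5] asked what the optimal rate becomes when data are inhomogeneous, how it varies in space, and whether one estimator can attain it without knowing the design or the smoothness. He answered these questions for $d=1$ and continuous densities with finitely many zeros of power type. The rate is $h(x)^s$, where $h^{2s}\mu(B(x,h))=(\log n)/n$. Schmidt-Hieber and Zamolodtchikov [14] obtained this rate for doubling designs when $d=s=1$, using least squares.

For covariate shift, the general theories of Kpotufe and Martinet [9] (classification), Pathak, Ma and Wainwright [11], and Zamolodtchikov [15] treat $s\le1$. Their lower bounds are worst cases over classes of source–target pairs. Higher smoothness has been treated for particular pairs, such as a power-law source with a uniform target; see the account in [15]. Pathak, Wainwright and Xiao [12] allow general covariate laws, but for ellipsoids rather than Hölder balls. The related problem of pointwise density estimation on irregular domains is studied in [16].

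At a single point, and for a known design, the role of the modulus is classical (Donoho and Liu [2], Donoho [1]). That theory leaves two questions open. The hardest function depends on the point, so it does not give integrated risks. It also does not say whether $\omega_\mu$ is attainable when $\mu$ is unknown.

### Results

**Theorem 1 (every source–target pair).** *For every $d$, $s$ and $\mu$ there is a prior on $\mathcal F_s$ under which, for every $x\in\mathbb R^d$ and every estimator $T$,*
$$\mathbb P\big(|T-f(x)|\ge c\,\omega_\mu(x,n^{-1/2})\big)\ge 3/8 .$$
*For every probability measure $\nu$ on $\mathbb R^d$ and every $0<p<\infty$,*
$$\inf_{\hat f}\sup_{f\in\mathcal F_s}\mathbb E\int|\hat f-f|^p\,d\nu\ \asymp\ \int\omega_\mu(x,n^{-1/2})^p\,d\nu(x),$$
*where $\hat f$ may depend on $\mu$ and $\nu$.*

To treat unknown designs, put
$$\Lambda_n=\begin{cases}1&\text{if } s\le1\text{ or }s>(d-1)/2,\\ \log n&\text{if } s=(d-1)/2>1,\\ n^{1-2s/(d-1)}&\text{if } 1<s<(d-1)/2.\end{cases}$$

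**Theorem 2 (adaptation to every design).**

*(a) There is an estimator, depending only on the data and $s$, such that for all $\mu$, $x$, $p$ and $f\in\mathcal F_s$,*
$$\mathbb E|\hat f(x)-f(x)|^p\le C\,\omega_\mu\big(x,\sqrt{\Lambda_n/n}\big)^p .$$

*(b) Fix $b\ge1$. There is an estimator, depending on neither $\mu$ nor $s$, such that for all $s>0$, $\mu$ and $f\in\mathcal F_s$, with probability at least $1-n^{-b}$,*
$$\sup_{x\in[0,1]^d}\frac{|\hat f(x)-f(x)|}{\omega_\mu\big(x,\sqrt{(\Lambda_n+\log n)/n}\big)}\le C .$$
*The moment of order $2b$ of this supremum is also at most $C$.*

*(c) Conversely, fix $\mu$ and $x$. If some estimator satisfies $\mathbb P(|T-f(x)|\le v)\ge1-1/n$ for all $f\in\mathcal F_s$, then $v\ge\frac18\omega_\mu\big(x,\sqrt{(\log n)/n}\big)$.*

**Theorem 3 (failure of adaptation).** *Let $1<s<(d-1)/2$, let $q\ge0$ be an integer, and let $x$ be the centre of $[0,1]^d$. There is $\kappa>0$ with the following property. For all large $n$ and every function $T$ of the sample, there are $f\in\mathcal F_s$ and a design $\mu$ on $[0,1]^d$ such that, under i.i.d. sampling,*
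$$\mathbb P\big(|T-f(x)|\ge c\,n^{\kappa}\,\omega_\mu(x,n^{-1/2})\big)\ge3/8 .$$
*The design has a density whose derivatives of order at most $q$ are bounded by $C$.*

Theorems 2(b) and 3 give an exact answer to the question of [5]:

> One estimator attains the local rate $\omega_\mu(x,\sqrt{(\log n)/n})$, uniformly in $x$ and over all designs, if and only if $s\le1$ or $s\ge(d-1)/2$.

Moreover, if $s\le1$ or $s>(d-1)/2$, the estimator in Theorem 2(a) is minimax up to a constant for all pairs $(\mu,\nu)$ simultaneously, with no logarithmic loss. This includes every $s$ when $d\le3$.

The rate is explicit in several cases. Let
$$h_\mu=\sup\{h\in(0,1]:h^{2s}\mu(B(x,h))\le\varepsilon^2\}.$$

**Proposition 4.**

*(a) Always $\omega_\mu(x,\varepsilon)\ge c\,h_\mu^s$. If $s\le1$, then $\omega_\mu(x,\varepsilon)\asymp h_\mu^s$ for every $\mu$. This equivalence holds for all $s$ if $\mu$ is a doubling measure on $[0,1]^d$ and $x\in[0,1]^d$; here the constants also depend on the doubling constant.*

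*(b) If $d=1$, then for every $s$ and every $\mu$,*
$$\omega_\mu(x,\varepsilon)^2\asymp\sup_{0<h\le1}h^{2s}\Big[\big(I+\varepsilon^{-2}h^{2s}M_h\big)^{-1}\Big]_{00},\qquad (M_h)_{ij}=\int_{B(x,h)}\Big(\frac{y-x}h\Big)^{i+j}d\mu(y),$$
*where $0\le i,j\le m$.*

Part (a) recovers the rates of [5] and [14]. For $s>1$ the formula $h_\mu^s$ is false in general. If $\mu$ lives on a hyperplane and $x$ lies at a small normal distance $t$ from its support, then $\omega_\mu\ge ct$, whereas $h_\mu^s\asymp t^s$ for small $\varepsilon$.

Three limits of the results should be stated. Unlike [5], we use a known bound on the Hölder norm. We do not decide whether the logarithm in Theorem 2(a) is needed at $s=(d-1)/2>1$. We do not find the best exponent in Theorem 3.

The two main new tools are Proposition 6, which gives near-extremal functions with bounded overlap, and Proposition 9, which compares $\omega_{\mu_n}$ with $\omega_\mu$.

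## 2. Preliminaries

The modulus is nondecreasing in $\varepsilon$, and its definition gives
$$\min(\varepsilon,1)\le\omega_\mu(x,\varepsilon)\le1,\qquad \omega_\mu(x,t\varepsilon)\le t\,\omega_\mu(x,\varepsilon)\quad(t\ge1),$$
$$|f(x)|\le\omega_\mu(x,\varepsilon)\max\big(\|f\|_s,\|f\|_\mu/\varepsilon\big).\tag{1}$$
Also $\mathcal F_s\subset2d\,\mathcal F_{s'}$ for $s'\le s$.

Partition $\mathbb R^d$ into cubes of side $\eta$, where $d\,\eta^{\min(s,1)}=n^{-1/2}$, and call them *$s$-cells*. On a cell, every $f\in\mathcal F_s$ varies by at most $n^{-1/2}$, and hence so does every modulus. All moduli in Theorems 1 and 2 are at least $n^{-1/2}$. It therefore suffices to construct estimators at cell centres and extend them as constants.

Define the size of the jet of $f$ at $x$ on scale $r$ by
$$|f|_{x,r}=\max_{|\alpha|\le m}r^{|\alpha|-s}|\partial^\alpha f(x)| .$$
Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $B(0,1/2)$ and supported in the interior of $B(0,1)$. Put $\chi_{x,r}=\chi((\cdot-x)/r)$. There is $C_0\ge1$ such that, for $0<r'\le r\le1$,
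$$(r/r')^\gamma|f|_{x,r}\le|f|_{x,r'}\le(r/r')^s|f|_{x,r},\tag{2}$$
$$|f|_{y,r}\le C_0\big(|f|_{x,r}+[f]_s\big)\quad\text{if }|x-y|\le r,\tag{3}$$
$$\|\chi_{x,r}f\|_s\le C_0\big(|f|_{x,r}+[f]_s\big).\tag{4}$$
Inequality (2) is immediate. After rescaling to $r=1$, (3) is Taylor's formula and (4) follows from Leibniz's rule.

The next lemma is the duality underlying [1].

**Lemma 5.** *For any probability measure $\mu$ and any $x,\varepsilon$, there is $\psi\in L^2(\mu)$ with*
$$\sup_{f\in\mathcal F_s}\Big|f(x)-\int\psi f\,d\mu\Big|+\varepsilon\|\psi\|_\mu\le\omega_\mu(x,\varepsilon).$$

*Proof.* Give $C^s\times L^2(\mu)$ the maximum norm. The functional $(f,f/\varepsilon)\mapsto f(x)$, defined on a subspace, has norm $\omega_\mu(x,\varepsilon)$. By Hahn–Banach,
$$f(x)=\ell(f)+\varepsilon^{-1}\int\varphi f\,d\mu,\qquad \|\ell\|+\|\varphi\|_\mu=\omega_\mu(x,\varepsilon).$$
Take $\psi=\varphi/\varepsilon$. ∎

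## 3. One prior for all points

**Proposition 6.** *For any $\mu$ and $\varepsilon>0$ there is a countable, locally finite family $g_i\in\mathcal F_s$ with $\|g_i\|_\mu\le\varepsilon$ such that:*

1. *each point lies in at most $M=M(d,s)$ of the supports;*
2. *$G(x):=\max_i|g_i(x)|\ge c\,\omega_\mu(x,\varepsilon)$ for every $x$.*

The proof replaces the single bandwidth of [5] by $D=\binom{m+d}{d}$ bandwidths, one for each dimension of the space of jets. The comparison of jets across scales is inspired by Fefferman's work on Whitney's extension problem [3], but no result from that theory is needed.

*Proof.* Write $\|f\|_*=\max(\|f\|_s,\|f\|_\mu/\varepsilon)$.

**Step 1: bandwidths.** For $1\le j\le D$ and $0<r\le1$ let
$$\lambda_j(x,r)=\sup_{V\subset C^s,\ \dim V=j}\ \ \min_{v\in V,\ \|v\|_*=1}|v|_{x,r}.$$
Cut-off polynomials show that $\lambda_D>0$. Also $\lambda_1\ge\dots\ge\lambda_D$ and $\lambda_1(x,1)\le1$. By (2), $\lambda_j(x,\cdot)$ is continuous and strictly decreasing, and tends to infinity at $0$.

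Put $A=4C_0$ and define $r_j(x)\in(0,1)$ by $\lambda_j(x,r_j(x))=A$. Then $r_1\ge\dots\ge r_D$.

If $|x-y|\le r=r_j(x)$, applying (3) in both directions gives $1\le\lambda_j(y,r)\le C_0(A+1)$. By (2) there is a constant $K_1\ge1$ with
$$K_1^{-1}\le r_j(y)/r_j(x)\le K_1\qquad\text{for }y\in B(x,r_j(x)).\tag{5}$$

**Step 2: the family.** For each $j$, choose a maximal set $Z_j$ for which the cubes $B(z,r_j(z)/(4K_1^2))$, $z\in Z_j$, are disjoint. By maximality and (5), the cubes $B(z,r_j(z)/2)$ cover $\mathbb R^d$. By (5) and a volume count, each $B(x,r_j(x))$ meets at most $C$ of the cubes $B(z,r_j(z))$.

For $z\in Z_j$ and $r=r_j(z)$, choose a $j$-dimensional space $V_{j,z}$ on which
$$|v|_{z,r}\ge2C_0\|v\|_* .\tag{6}$$
Take an Auerbach basis $v_1,\dots,v_j$ for the norm $|\cdot|_{z,r}$ on this space. Thus $|v_l|_{z,r}=1$, and the coordinates of any $v$ are at most $|v|_{z,r}$ in modulus.

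Our family consists of all the functions $\chi_{z,r}v_l/(2C_0)$. By (4) and (6) they have $\|\cdot\|_*\le1$. Local finiteness and property 1 follow from the volume count.

Now fix $x$ and write $|\cdot|_j=|\cdot|_{x,r_j(x)}$. For each $j$, choose $z\in Z_j$ with $x\in B(z,r/2)$, where $r=r_j(z)$, and set $V_j=V_{j,z}$. On $V_j$, (3) and (6) give $|v|_{z,r}\le2C_0|v|_{x,r}$. Using (2), (5) and $\chi_{z,r}(x)=1$, we obtain a constant $C_1\ge1$ with
$$\|v\|_*\le C_1|v|_j,\qquad|v(x)|\le C_1G(x)|v|_j\qquad(v\in V_j).\tag{7}$$

**Step 3: downward induction.** We show, for $j=D,D-1,\dots,1$, that
$$|f(x)|\le C\,G(x)\big(\|f\|_*+|f|_j\big)\qquad\text{for all }f\in C^s.\tag{$8_j$}$$
Since $|f|_1\le A\|f\|_*$, statement $(8_1)$ gives property 2.

By (7), the map taking $v\in V_D$ to its jet at $x$ is injective, hence bijective. Applying (7) to the element with the same jet as $f$ proves $(8_D)$.

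Assume $(8_{j+1})$ and put $S=\|f\|_*+|f|_j$. It suffices to find $v\in V_j$ with
$$|v|_j+|f-v|_{j+1}\le CS.\tag{9}$$
Indeed, (7) applied to $v$ and $(8_{j+1})$ applied to $f-v$ then give $(8_j)$.

Let $\vartheta=(r_{j+1}(x)/r_j(x))^\gamma$. If $\vartheta>1/(2AC_1)$, take $v=0$ and use (2). If $f\in V_j$, take $v=f$.

Otherwise $V_j+\mathbb Rf$ has dimension $j+1$. By the definition of $r_{j+1}(x)$, it contains a nonzero $u=af-v$, with $v\in V_j$, such that $|u|_{j+1}\le A\|u\|_*$. By (2),
$$|u|_j\le\vartheta A\|u\|_*\le\|u\|_*/(2C_1).$$
Hence, by (7),
$$|v|_j\le|a||f|_j+\frac{|a|\|f\|_*+\|v\|_*}{2C_1}\le|a|S+\tfrac12|v|_j .$$
If $a=0$, this forces $v=0$, contrary to $u\ne0$. So we may normalise $a=1$. Then $|v|_j\le2S$ and $|f-v|_{j+1}\le A\|f-v\|_*\le CS$, which is (9). ∎

### Proof of Theorem 1

*Lower bound.* Apply Proposition 6 with $\varepsilon=n^{-1/2}$. Let
$$f_\theta=(4M)^{-1}\sum_i\theta_ig_i,$$
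where the $\theta_i$ are independent uniform signs. At most $2M$ supports meet any pair of points, so $f_\theta\in\mathcal F_s$.

Given $x$, choose $i$ with $|g_i(x)|=G(x)$ and condition on all the other signs. The two remaining laws of the data have Kullback–Leibler divergence $\frac n2\|g_i/(2M)\|_\mu^2\le\frac18$. By Pinsker's inequality their total variation distance is at most $1/4$. The two values of $f_\theta(x)$ differ by $G(x)/(2M)$. So any estimator errs by at least $G(x)/(4M)$ with probability at least $3/8$.

The prior does not depend on $x$. Integrating against $\nu$ therefore gives the lower bound on the risk.

*Upper bound.* Let $\omega=\omega_\mu(x,n^{-1/2})$ and take $\psi$ from Lemma 5, so that $\|\psi\|_\mu^2\le n\omega^2$. Put
$$\tilde\psi=\psi1_{\{|\psi|\le n\omega\}},\qquad T=n^{-1}\sum_i\tilde\psi(X_i)Y_i.$$
The bias is at most $\omega+\|\psi\|_\mu^2/(n\omega)\le2\omega$. For every $p\ge2$,
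$$\sum_i\mathbb E|\tilde\psi(X_i)Y_i/(n\omega)|^p\le C\,n\|\psi\|_\mu^2/(n\omega)^2\le C .$$
Rosenthal's inequality gives $\mathbb E|T-f(x)|^p\le C\omega^p$. Jensen's inequality covers $p<2$. Integrate against $\nu$. ∎

## 4. The empirical modulus

We do not compare $\|f\|_\mu$ with $\|f\|_{\mu_n}$ over all of $\mathcal F_s$. We first localise $f$ to a cube on which its jet is nondegenerate. There the set where $f$ is small has the covering numbers of a hypersurface. This is the source of the number $d-1$.

### Localisation

Let $Q_0=B(0,1)$ and $K=C_0(2^{s+1}C_0+1)$. Define
$$\mathcal G=\{F\in C^s:\ [F]_s\le1,\ \ 1\le|F|_{z,1}\le K\text{ for all }z\in Q_0\}.$$
We use a stopping scale in the style of Fefferman and Phong [4]. Given $f\in\mathcal F_s$ with $f(x)\neq0$, let $l\ge0$ be the first integer with $|f|_{x,2^{-l}}\ge2C_0$, and put $\rho=2^{-l}$. By (2), $|f|_{x,\rho}\le2^{s+1}C_0$. Then (3) and (4) give
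$$F:=\rho^{-s}f(x+\rho\,\cdot)\in\mathcal G,\qquad\|\chi_{x,\rho}f\|_s\le K .\tag{10}$$

Let $\mathcal D_k$ be the dyadic partition of $Q_0$ into cubes of radius $2^{-k}$, and put $t_k=3C_02^{-ks}$. Call $Q\in\mathcal D_k$ *active* for $F$ if $\inf_Q|F|\le3t_k$. The parent of an active cube is active.

**Lemma 7.** *For $F\in\mathcal G$, at most $C2^{k(d-1)}$ cubes of $\mathcal D_k$ are active. If $s\le1$, none is active once $k\ge C$.*

*Proof.* If $s\le1$, then $|F|\ge1$ on $Q_0$ and the claim is clear. Let $s>1$. We first prove
$$\operatorname{Leb}\{z\in Q_0:|\nabla F(z)|>|F(z)|/t\}\le Ct\qquad(t>0).\tag{11}$$

*One variable.* Let $1\le\ell\le m$, and let $\varphi\in C^\ell$ satisfy $c\le|\varphi^{(\ell)}|\le C$ on a bounded interval. Let $Z$ consist of the endpoints and the zeros of $\varphi,\dots,\varphi^{(\ell-1)}$. By Rolle's theorem, $\#Z\le\ell^2+2$.

Suppose a function $g$ has no zero on $(y-\delta,y+\delta)$, and that $0<a\le|g'|\le Ra$ there. On the concentric interval of half the length, $|g|\ge a\delta/2$. On that interval, therefore,
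$$|g'|\le2R|g|/\delta,\qquad\sup|g|\le(1+2R)\inf|g| .$$
Apply this successively to $g=\varphi^{(\ell-1)},\dots,\varphi$, starting from $\delta=\operatorname{dist}(y,Z)$. We get $|\varphi'(y)|\le C|\varphi(y)|/\operatorname{dist}(y,Z)$. So the set $\{|\varphi'|>|\varphi|/t\}$ has length at most $Ct$.

*Several variables.* At each $z_0\in Q_0$, some derivative of $F$, of order $\ell\le m$, has modulus at least $1$. All derivatives of order at most $m$ are bounded and equicontinuous on $Q_0$, uniformly over $\mathcal G$.

If $\ell=0$, then $|\nabla F|\le C|F|$ on $B(z_0,c)\cap Q_0$, so the bound in (11) holds for this piece of $Q_0$.

If $\ell\ge1$, the form $e\mapsto\partial_e^\ell F(z_0)$ belongs to a fixed compact set of nonzero forms. Each nonzero form is nonzero at all vectors of some basis. By compactness there is a basis $e_1,\dots,e_d$, from a fixed finite list, such that $c\le|\partial_{e_i}^\ell F|\le C$ on $B(z_0,c)\cap Q_0$ for all $i$. We have $|\nabla F|\le C\max_i|\partial_{e_i}F|$. The one-variable estimate on lines parallel to each $e_i$, with Fubini's theorem, gives the bound for this piece.

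Boundedly many such pieces cover $Q_0$. This proves (11).

*Counting.* We may assume that $h=2^{-k}$ is smaller than a suitable constant. Let $Q\in\mathcal D_k$ be active, and take $z_0\in\overline Q$ with $|F(z_0)|\le3t_k<1$. Some derivative of order between $1$ and $m$ has modulus at least $1$ at $z_0$.

Let $P$ be the Taylor polynomial of degree $m$ at $z_0$, and let $a=\sup_Q|\nabla P|$. Equivalence of norms on polynomials, after rescaling $Q$, gives $a\ge ch^{m-1}$. It also gives $|\nabla P|\ge a/2$ on a subcube $Q'\subset Q$ of side $ch$.

Since $s>m$ and $h$ is small, $|\nabla F-\nabla P|\le Ch^{s-1}\le a/4$ on $Q$. So on $Q'$,
$$|\nabla F|\ge a/4,\qquad|F|\le3t_k+Cha\le Cha.$$
Thus each active cube contributes volume $ch^d$ to the set in (11) with $t=Ch$. There are at most $Ch^{1-d}$ active cubes. ∎

Put $E_k=C(k+2^{k(d-1)})$ if $s>1$, and $E_k=C$ if $s\le1$, with $C$ large enough.

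**Lemma 8.** *For each $k\ge0$ there is a family $\mathcal S_k$ of at most $e^{E_k}$ Borel subsets of $Q_0$ with the following property. For every $F\in\mathcal G$, some $S\in\mathcal S_k$ satisfies*
$$Q_0\cap\{|F|>3t_k\}\subset S\subset\{|F|>t_k\}.$$

*Proof.* We use a coding of Kolmogorov–Tikhomirov type [8], restricted to active cubes. The *label* of $Q\in\mathcal D_j$, with centre $z_Q$, is the integer vector
$$\big(\lfloor2^{j(s-|\alpha|)}\partial^\alpha F(z_Q)\rfloor\big)_{|\alpha|\le m}$$
together with a bit recording whether $Q$ is active.

If $F,F'\in\mathcal G$ have the same label on $Q$, then (3) gives $|F-F'|_{z,2^{-j}}\le3C_0$ for all $z\in Q$. This has two consequences. First, $|F-F'|\le t_j$ on $Q$. Second, given the label of $Q$, the label of each child has at most $C$ possible values. The label of $Q_0$ also has at most $C$ possible values.

List the label of $Q_0$, and then, generation by generation down to $\mathcal D_k$, the labels of the children of active cubes. By Lemma 7 the list has length at most $C(k+2^{k(d-1)})$, and at most $C$ if $s\le1$. Each entry has at most $C$ possibilities given the earlier ones. So there are at most $e^{E_k}$ lists.

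For each list that occurs, choose a representative $F'$ and let $S=Q_0\cap\{|F'|>2t_k\}$. If $F$ has the same list, then $F$ and $F'$ have the same active cubes in $\mathcal D_k$. On these cubes $|F-F'|\le t_k$. Elsewhere in $Q_0$, both $|F|$ and $|F'|$ exceed $3t_k$. The inclusions follow. ∎

**Proposition 9.** *For every $\mu$, $x$, $\varepsilon>0$ and $u\ge1$, with probability at least $1-e^{-u}$,*
$$\omega_{\mu_n}(x,\varepsilon)\le C\,\omega_\mu\Big(x,\ \varepsilon+\sqrt{(\Lambda_n+u)/n}\Big).$$

*Proof.* For a fixed Borel set $U$, Chernoff's inequality gives $\mathbb P(\mu_n(U)<\mu(U)/2)\le e^{-n\mu(U)/8}$. Hence $\mu(U)\le2\mu_n(U)+8v/n$ with probability at least $1-e^{-v}$.

Apply this to all sets $U=x+2^{-l}S$, where $k,l\ge0$ and $S\in\mathcal S_k$, with $v=u+E_k+k+l+2$. All these inequalities hold together with probability at least $1-e^{-u}$. We work on this event.

Let $f\in\mathcal F_s$ satisfy $\|f\|_{\mu_n}\le\varepsilon$ and $f(x)>0$. Take $\rho=2^{-l}$ and $F$ as in (10). Let $\pi,\pi_n$ be the restrictions of $\mu,\mu_n$ to $B(x,\rho)$, transported to $Q_0$. By Lemma 8,
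$$\pi(|F|>3t_k)\le2\pi_n(|F|>t_k)+8(u+E_k+k+l+2)/n .$$
The $t_k$ decrease geometrically and $|F|\le K$ on $Q_0$. So for any $k_*$, on $Q_0$,
$$F^2\le9t_{k_*}^2+C\sum_{k\le k_*}t_k^21_{\{|F|>3t_k\}},\qquad\sum_kt_k^21_{\{|F|>t_k\}}\le CF^2 .$$
Consequently
$$\int F^2d\pi\le C\int F^2d\pi_n+\frac{C(u+l)}n+C\Big(2^{-2sk_*}+\frac1n\sum_{k\le k_*}2^{-2sk}E_k\Big).$$
If $s\le1$ or $2s>d-1$, let $k_*\to\infty$. Otherwise choose $2^{k_*(d-1)}\asymp n$. In every case the last bracket is at most $C\Lambda_n/n$.

Multiply by $\rho^{2s}$ and use $l\rho^{2s}\le C$. This gives
$$\int_{B(x,\rho)}f^2d\mu\le C\big(\varepsilon^2+(\Lambda_n+u)/n\big).$$
Finally apply (1) to $\chi_{x,\rho}f$. This function has Hölder norm at most $K$ and equals $f(x)$ at $x$. ∎

## 5. Proof of Theorem 2

For $w\in\mathbb R^n$ write
$$\operatorname{bias}(w)=\sup_{f\in\mathcal F_s}\Big|f(x)-\sum_iw_if(X_i)\Big|.$$
Apply Lemma 5 to $\mu_n$ and put $w_i=\psi(X_i)/n$. After a small perturbation, we obtain a rational vector with
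$$\operatorname{bias}(w)+\varepsilon\sqrt n\,\|w\|_2\le2\,\omega_{\mu_n}(x,\varepsilon).\tag{12}$$
Let $w(x,s,\varepsilon)$ be the first such vector in a fixed enumeration of $\mathbb Q^n$. It is a measurable function of $X_1,\dots,X_n$.

**(a)** Take $\varepsilon=n^{-1/2}$ and $\hat f(x)=\sum_iw_iY_i$. By (12),
$$\mathbb E\big[|\hat f(x)-f(x)|^p\,\big|\,X_1,\dots,X_n\big]\le C\,\omega_{\mu_n}(x,n^{-1/2})^p .$$
By Proposition 9, for each $u\ge1$,
$$\omega_{\mu_n}(x,n^{-1/2})\le C\sqrt u\;\omega_\mu\big(x,\sqrt{\Lambda_n/n}\big)$$
with probability at least $1-e^{-u}$. Integrating this tail bound proves (a).

**(b)** We use Lepski's method [10] in the interval-intersection form of Goldenshluger and Nemirovski [6]. A superscript on $\omega$ will indicate the smoothness.

Let $\varepsilon=\sqrt{(\log n)/n}$, $L=\lceil\log n\rceil$ and $\Sigma=\{j/L:1\le j\le L^2\}$. For $s'\in\Sigma$, let $N_{s'}$ be the number of $s'$-cells meeting $[0,1]^d$. For $x\in[0,1]^d$, let $x'$ be the centre of its $s'$-cell, and let $w=w(x',s',\varepsilon)$. Let $I_{s'}(x)$ be the closed interval with centre $\sum_iw_iY_i$ and radius
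$$2d\big(\operatorname{bias}(w)+n^{-1/2}\big)+\|w\|_2\sqrt{2\log(4L^2n^bN_{s'})},$$
where the bias is taken at $x'$ over $\mathcal F_{s'}$.

Intersect these intervals in increasing order of $s'$. Define $\hat f(x)$ as the midpoint of the last nonempty intersection, clipped to $[-1,1]$.

Let $f\in\mathcal F_s$. The ratio in (b) is always at most $2\sqrt n$. We may therefore assume that $n$ is large in terms of $s$. The moment bound also follows from this observation and the probability bound.

Recall that $\mathcal F_s\subset2d\,\mathcal F_{s'}$ for $s'\le s$. A Gaussian union bound shows that, with probability at least $1-n^{-b}/2$, we have $f(x)\in I_{s'}(x)$ for all $x\in[0,1]^d$ and all $s'\le s$ in $\Sigma$.

Now let $s'$ be the largest element of $\Sigma$ not exceeding $s$. For large $n$ we have $s-s'\le1/L$, $s'\ge s/2$ and $\lceil s'\rceil=\lceil s\rceil$. In particular $N_{s'}\le n^C$. On the above event the selected midpoint lies in $I_{s'}(x)$, so (12) gives
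$$|\hat f(x)-f(x)|\le C\,\omega^{s'}_{\mu_n}(x',\varepsilon).$$

To replace $s'$ by $s$, let $g\in\mathcal F_{s'}$ and let $g_\eta$ be its mollification at scale $\eta=n^{-C}$. For large enough $C$ we have $\|g-g_\eta\|_\infty\le n^{-1/2}$. The derivatives of order $m$ of $g_\eta$ are $(s'-m)$-Hölder with constant $1$, and Lipschitz with constant $C\eta^{s'-m-1}$. Hence $\|g_\eta\|_s\le C\eta^{s'-s}\le C$. By (1),
$$\omega^{s'}_{\mu_n}(x',\varepsilon)\le C\omega^s_{\mu_n}(x',\varepsilon).$$

Finally, apply Proposition 9 at the $N_{s'}$ cell centres with $u=\log(2n^bN_{s'})\le C\log n$. Passing from $x'$ to $x$ changes the modulus by at most $n^{-1/2}$. This proves (b).

**(c)** Let $\varepsilon=\sqrt{(\log n)/n}$. Choose $g\in\mathcal F_s$ with $\|g\|_\mu\le\varepsilon$ and $g(x)\ge\omega_\mu(x,\varepsilon)/2$. The laws of the data under $\pm g/4$ have divergence at most $(\log n)/8$. By the Bretagnolle–Huber inequality, under one of them $T$ errs by at least $g(x)/4$ with probability at least $n^{-1/8}/4$. This exceeds $1/n$ for $n\ge5$. ∎

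## 6. Proof of Theorem 3

We place data on two nearby parallel hyperplanes. A statistician who knows the design can estimate the normal derivative by weighting the two layers correctly. If the design is unknown, that derivative is confounded with tangential oscillations of $f$.

The device of correlating the signs in the design with those in the regression function comes from lower bounds in causal and missing-data problems; see Robins et al. [13] and Kennedy et al. [7].

**Parameters.** Put $d'=d-1$, $\beta=\min(s,2)-1>0$, and
$$a=\frac{d'/(2s)-1}{2+d'/\beta+d'/s}.$$
We have $a>0$ because $s<d'/2$, and $a<1/4$ because $\beta<s$. Let
$$N=n^{1/(d+q+1)},\quad\eta=N^{-1},\quad\delta=N^{a-1/2},\quad h=\delta^{1/s},\quad R=N^{-a/\beta}.$$
The choice of $a$ gives $(R/h)^{d'}=N^{1+2a}$. As $n\to\infty$, we have $\eta\ll\delta\ll h\ll R\ll1$.

Translate the coordinates $(y,t)\in\mathbb R^{d'}\times\mathbb R$ so that $x=(0,R)$. Let $y_1,\dots,y_k$ be the points of $(2h\mathbb Z)^{d'}\cap[-R,R]^{d'}$. Then $k\asymp N^{1+2a}$ and $\sum_jy_j=0$.

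**Designs.** Fix a smooth density $\phi$ supported in $B(0,1)$. For $\sigma=\pm1$, let $U_{j,\sigma}$ be the law with density $\eta^{-d}\phi((\cdot-(y_j,\sigma\delta))/\eta)$. These laws have disjoint supports inside $B(x,1/8)$.

Let $\mu_*$ have a fixed smooth density supported in the unit cube, outside $B(x,1/4)$. For $\theta\in\{\pm1\}^k$ put
$$\mu_\theta=\Big(1-\frac Nn\Big)\mu_*+\frac Nn\sum_{j,\sigma}\frac{1+\theta_j\sigma/2}{2k}\,U_{j,\sigma}.$$
The derivatives of its density up to order $q$ are bounded by $C+C(N/n)\eta^{-d-q}\le C$.

**The rate when the design is known.** Let $g\in\mathcal F_s$ satisfy $\|g\|_{\mu_\theta}\le n^{-1/2}$. Each $U_{j,\sigma}$ has weight at least $N/(4nk)$, and $g$ is Lipschitz. By Cauchy–Schwarz,
$$\frac1{2k}\sum_{j,\sigma}|g(y_j,\sigma\delta)|\le\sqrt{2/N}+d\eta\le CN^{-1/2}.$$
The gradient of $g$ is $\beta$-Hölder with constant $C$, and the points $(y_j,\sigma\delta)$ have mean zero. Therefore
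$$\frac1{2k}\sum_{j,\sigma}g(y_j,\sigma\delta)=g(0)+O(R^{1+\beta}),\qquad\frac1{2k\delta}\sum_{j,\sigma}\sigma\,g(y_j,\sigma\delta)=\partial_tg(0)+O(R^\beta).$$
Since $g(x)=g(0)+R\,\partial_tg(0)+O(R^{1+\beta})$, we obtain for every $\theta$
$$\omega_{\mu_\theta}(x,n^{-1/2})\le C\big(N^{-1/2}+RN^{-1/2}/\delta+R^{1+\beta}\big)\le CRN^{-a}.\tag{13}$$

**Alternatives.** Let $\tau=c_0\delta$, with $c_0$ a small constant, and set
$$f_\theta(y,t)=\tau\,\chi_{x,1/4}(y,t)\Big(\sum_j\theta_j\chi_{y_j,h}(y)-\frac t{2\delta}\Big).$$
The cut-offs inside the sum are in $d'$ variables and have disjoint supports. Hence $\|f_\theta\|_s\le C\tau(h^{-s}+\delta^{-1})\le1$ for small $c_0$. Also
$$|f_\theta(x)|\ge c_0(R/2-\delta)\ge c_0R/4.$$

Draw $\theta$ uniformly and then sample the covariates i.i.d. from $\mu_\theta$. Let $P_0$ be the law of the data when the regression function is $0$, and $P_1$ the law when it is $f_\theta$. The covariates have the same law under both.

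**Indistinguishability.** Let *group $j$* consist of the observations in the supports of $U_{j,1}$ and $U_{j,-1}$. Given the covariates, the $\theta_j$ are independent, because the likelihood factorises over $j$. Observations outside the groups have mean zero under both laws. So the conditional divergence of $P_1$ from $P_0$ is a sum over groups.

An observation at $(y,t)$ in group $j$ has $f_\theta(y,t)=\tau V$, where $V=\theta_j-t/(2\delta)$ and $|V|\le2$. By convexity, a group of size $n_j$ contributes at most $2\tau^2n_j$.

A group of size one contributes much less. If its observation comes from $U_{j,\sigma}$, the conditional mean of $\theta_j$ is $\sigma/2$. Thus, conditionally on the covariates, $|\mathbb EV|\le\eta/(2\delta)$. Let $V'$ be a conditionally independent copy of $V$. The contribution is at most the $\chi^2$ divergence, which is
$$\mathbb Ee^{\tau^2VV'}-1\le\tau^2(\mathbb EV)^2+16\tau^4\le\eta^2+16\tau^4 .$$

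Each observation falls in a given group with probability $N/(nk)$, whatever $\theta$ is. So the expected number of observations in groups is $N$. The expected number in groups of size at least two is at most $N^2/k$. Therefore
$$\mathrm{KL}(P_1\|P_0)\le N(\eta^2+16\tau^4)+2\tau^2N^2/k\le N^{-1}+16N^{4a-1}+Cc_0^2 .$$
This is at most $1/8$ for small $c_0$ and large $n$.

By Pinsker's inequality, for any $T$ there are $\theta$ and $f\in\{0,f_\theta\}$ such that, under the design $\mu_\theta$,
$$\mathbb P\big(|T-f(x)|\ge c_0R/8\big)\ge3/8.$$
With (13), this proves the theorem for $\kappa=a/(d+q+1)$. ∎

## 7. Proof of Proposition 4

**(a)** Write $h=h_\mu$. The function $c\,h^s\chi_{x,h/2}$ gives the lower bound.

For the upper bound we may assume $h<1/2$. Then $B=B(x,2h)$ has $\mu(B)>\varepsilon^2(2h)^{-2s}$. Let $f\in\mathcal F_s$ have $\|f\|_\mu\le\varepsilon$, and let $P$ be its Taylor polynomial at $x$. Since $|f-P|\le Ch^s$ on $B$,
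$$\frac1{\mu(B)}\int_BP^2d\mu\le Ch^{2s}.$$
If $s\le1$, then $P$ is the constant $f(x)$, and we are done.

In the doubling case, $|P|$ is at least half its maximum over $B\cap[0,1]^d$ on some subcube of side $ch$. By doubling, that subcube has measure at least $c\mu(B)$. So again $|f(x)|=|P(x)|\le Ch^s$.

**(b)** The expression under the supremum is the maximum of $P(x)^2$ over polynomials $P=h^s\sum_{i\le m}a_i((\cdot-x)/h)^i$ satisfying
$$\|a\|_2^2+\varepsilon^{-2}\int_{B(x,h)}P^2d\mu\le1.\tag{14}$$
Applying (1) and (4) to $\chi_{x,h}P$ gives the lower bound on $\omega_\mu$.

For the converse, let $f\in\mathcal F_s$ have $\|f\|_\mu\le\varepsilon$ and $f(x)>0$. Take $F$ and $\rho$ as in (10). We claim that there is a polynomial $P$ of degree at most $m$ with
$$P(0)=F(0)/C_2,\qquad|P|\le|F|\ \text{ on }J=[-c,c].\tag{15}$$
Such a $P$ has bounded coefficients, because $|F|\le K$ on $J$. A fixed multiple of $\rho^sP((\cdot-x)/\rho)$ then satisfies (14) with $h=c\rho$, which proves (b).

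To prove the claim, choose $\ell\le m$ such that $1/2\le|F^{(\ell)}|\le K$ on $J$. If $\ell=0$, a constant polynomial works.

Let $\ell\ge1$. Take distinct nodes $z_0,\dots,z_\ell\in J$, with $|z_\ell|$ the largest in modulus. Let $L_j$ be the Lagrange basis and put $S=\sum_j|L_j(0)F(z_j)|$. We show that $F(0)\le C_2S$. This is trivial if $0$ is a node. Otherwise Newton's interpolation formula gives
$$F(0)-\sum_jL_j(0)F(z_j)=\big(F[z_0,\dots,z_{\ell-1},0]-F[z_0,\dots,z_\ell]\big)\prod_{i<\ell}(-z_i).$$
Both divided differences have modulus between $1/(2\ell!)$ and $K/\ell!$. Moreover, since $|z_\ell|$ is largest,
$$|F[z_0,\dots,z_\ell]|\prod_{i<\ell}|z_i|\le\sum_j|F(z_j)|\prod_{i\ne j}\frac{|z_i|}{|z_j-z_i|}=S .$$
Hence $F(0)\le C_2S$.

Consider the $\ell$-dimensional affine space of polynomials of degree at most $\ell$ with $P(0)=F(0)/C_2$. In it, consider the closed convex sets $\{P:|P(z)|\le|F(z)|\}$, for $z\in J$. Any $\ell+1$ of them have compact intersection. This intersection is nonempty, since it contains
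$$\frac{F(0)}{C_2S}\sum_j\operatorname{sign}(L_j(0))\,|F(z_j)|\,L_j .$$
By Helly's theorem and compactness, all the sets have a common point. This is (15). ∎
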